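\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notations}
\def\NN{\mathbb N}\def\ZZ{\mathbb Z}\def\R{\mathbb R}
\def\E{\mathbb E}\def\PP{\mathbb P}\def\Q{\mathbf Q}
\def\om{\omega}\def\ep{\varepsilon}\def\one{\mathbf 1}
\def\llb{\llbracket}\def\rrb{\rrbracket}
\def\cH{\mathcal H}\def\cF{\mathcal F}\def\cE{\mathcal E}
\def\cA{\mathcal A}\def\cG{\mathcal G}\def\cT{\mathcal T}
\def\mm{\mathfrak m}\def\hP{\hat P}\def\hE{\hat E}

\begin{document}
\title[Phase diagram of a polymer in time-correlated environment]{Localization at all temperatures and a criterion for weak disorder for directed polymers in time-correlated random environment}
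\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K37; 82B44; 82D60}
\keywords{Directed polymer, long memory, localization, weak disorder, rare regions}

\begin{abstract}
We study the directed polymer in dimension $1+d$ in a Gaussian environment that is independent in space and has a convex, polynomially decaying covariance $\gamma$ in time. For $d\ge3$ we prove that a weak disorder phase exists if and only if $\gamma$ is summable. If $\gamma$ is not summable, the polymer is localized at every temperature and in every dimension. This contradicts power counting, which for $\gamma(n)\asymp n^{2H-2}$ predicts that small disorder is irrelevant when $d>4H$. In that range we show that the logarithm of the overlap has exact order $-\beta^{-2/(2H-1)}$ as $\beta\to0$, and that the intermediate disorder scale is $\beta_N\asymp(\log N)^{1/2-H}$.
\end{abstract}

\maketitle
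\tableofcontents

\section{Introduction}

A directed polymer is a random walk whose paths are reweighted by a space-time random potential (see Comets \cite{Co}). For i.i.d.\ Gaussian disorder in dimension $d\ge3$ it has two phases. At high temperature the disorder is weak and the path is diffusive \cite{IS,Bo,CY}. At low temperature the polymer measure concentrates on a few sites \cite{CH,CSY,BC}.

Medina et al.\ \cite{MHKZ} began the study of disorder with power-law correlations in space and time. For correlations in space, Lacoin \cite{La} showed that the existence of a weak disorder phase follows the prediction of power counting. For long-range correlations in time, rigorous work has centered on scaling limits in low dimension. Rang, Song and Wang \cite{RSW} proved that in dimension $1+1$, with covariance decaying like $n^{2H-2}$ and a polynomially small inverse temperature, the partition function converges to the solution of a stochastic heat equation with fractional noise. They read this as disorder relevance and raised the problem of higher dimensions. Deya \cite{De} has since obtained a renormalized limit for smaller $H$.

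The purpose of this paper is to decide, at fixed temperature, when a polymer in time-correlated environment has a weak disorder phase. The usual tools are not available. The normalized partition function is not a martingale, and under long memory the mean of the partition function grows faster than exponentially.

\subsection{Notations and known results}

\begin{notation}
We write $\llb N\rrb=\{1,\dots,N\}$. A cube of side $R\in\NN$ is a translate of $\llb R\rrb^d$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d$ and the covariance $\gamma$, and $f\asymp g$ means $cg\le f\le Cg$. The simple random walk on $\ZZ^d$ is denoted by $S$ and an independent copy by $S'$. Its law is $P$, its filtration is $(\cF_t)$, and $p_k(x)=P(S_k=x)$. Probability and expectation for the environment $\om$ are $\PP$ and $\E$.
\end{notation}

At inverse temperature $\beta>0$ the energy, partition function and polymer measure are
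\[
\cH_N=\sum_{n=1}^N\om(n,S_n),\qquad Z_N=E\big[e^{\beta\cH_N}\big],\qquad
\mu_N(dS)=Z_N^{-1}e^{\beta\cH_N}P(dS).
\]
We write $\mu_N(F)$ for the integral of $F$. Localization is measured by the overlap of two replicas and by the mass of the $M$ heaviest sites:
\[
R_N=\sum_{n=1}^N\one_{\{S_n=S_n'\}},\qquad q_N(\beta)=\frac1N\E\,\mu_N^{\otimes2}(R_N),\qquad
\mm_N(M)=\frac1N\sum_{n=1}^N\max_{|A|\le M}\mu_N(S_n\in A).
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:CS}
\mu_N^{\otimes2}(R_N)\ge N\,\mm_N(M)^2/M .
\end{equation}
Let $S^{(N)}$ be the linear interpolation of $t\mapsto S_{Nt}/\sqrt N$ on $[0,1]$. Let $\mathcal W_\sigma$ be the law of Brownian motion with covariance $\sigma^2I$. The polymer is \emph{diffusive with variance $\sigma^2$} if $\mu_N(F(S^{(N)}))\to\mathcal W_\sigma(F)$ in probability for every bounded Lipschitz $F$ on $C([0,1],\R^d)$.

For $d\ge3$, the results on the high temperature phase that we know of need rapid decorrelation in time. Gu, Ryzhik and Zeitouni \cite{GRZ} treat finite range of dependence, and Chen \cite{Ch} treats exponentially mixing Markov fields. Mukherjee \cite{Mu} proves a central limit theorem for annealed path measures whose interaction decays like $t^{-\alpha}$ with $\alpha>2$. Under long memory, Kalbasi, Mountford and Viens \cite{KMV} study the growth rate of the partition function.

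There is a natural prediction for covariance $\gamma(n)\asymp n^{2H-2}$ with $H\in(1/2,1)$. The coefficient of $\beta$ in $\log Z_N$ has variance
\[
\sum_{i,j\le N}\gamma(i-j)p_{i+j}(0)\asymp\sum_{n\le N}n^{2H-1-d/2},
\]
which is bounded exactly when $d>4H$. This is the power counting of \cite{MHKZ}, and it is the analogue of the Weinrib--Halperin criterion \cite{WH}. It suggests a weak disorder phase for $d>4H$, and hence for every $H<1$ once $d\ge4$.

\subsection{Model description}

The environment $\{\om(n,x):n\in\ZZ,\ x\in\ZZ^d\}$ is a centered Gaussian field with
\[
\E[\om(n,x)\om(n',x')]=\gamma(n-n')\one_{\{x=x'\}} .
\]
Throughout, $\gamma$ is even and satisfies
\begin{equation}\label{e:A}
\gamma(0)=1,\qquad \gamma\text{ is convex on }\{0,1,2,\dots\},\qquad 0\le\gamma(n)\le Cn^{-\alpha}\ \text{ for some }\alpha>0 .
\end{equation}
Such a $\gamma$ is nonincreasing on $\{0,1,\dots\}$ and positive definite (see \eqref{e:polya}). Examples are $(1+|n|)^{-\alpha}$ and the covariance of fractional Gaussian noise with Hurst index in $[1/2,1)$. We set
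\[
G(t)=\sum_{|n|\le t}\gamma(n),\qquad t\in[0,\infty].
\]
For the quantitative results we also assume
\begin{equation}\label{e:H}
\gamma(n)\asymp n^{2H-2}\quad(n\ge1),\qquad H\in(1/2,1),
\end{equation}
so that $G(t)\asymp t^{2H-1}$ for $t\ge1$.

\subsection{Main results, strategy and discussions}

The first theorem shows that the predicted phase does not exist.

\begin{theorem}\label{t:loc}
Suppose $G(\infty)=\infty$. Then for every $d\ge1$ and every $\beta>0$,
\[
\lim_{M\to\infty}\ \inf_{N\ge1}\E\,\mm_N(M)=1\qquad\text{and}\qquad\inf_{N\ge1}q_N(\beta)>0 .
\]
\end{theorem}

The second theorem is the converse.

\begin{theorem}\label{t:weak}
Suppose $G(\infty)<\infty$ and $d\ge3$. There is $\beta_0>0$ such that the following hold for $\beta\le\beta_0$. The ratio $Z_N/\E Z_N$ and its inverse are bounded in $L^2$. The total overlap satisfies $\sup_N\E\,\mu_N^{\otimes2}(R_N)<\infty$. The polymer is diffusive with some variance $\sigma^2(\beta)>0$.
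\end{theorem}

Thus for $\gamma(n)=(1+|n|)^{-\alpha}$ and $d\ge3$ there is a weak disorder phase if and only if $\alpha>1$, whereas power counting gives $\alpha>2-d/2$. The next theorem measures the localization in the whole range where the two criteria disagree, apart from its endpoints.

\begin{theorem}\label{t:overlap}
Assume \eqref{e:H} and $d>4H$. For all sufficiently small $\beta$,
\[
\exp\big(-C\beta^{-\frac2{2H-1}}\big)\le\inf_Nq_N(\beta)\le\limsup_{N\to\infty}q_N(\beta)\le\exp\big(-c\beta^{-\frac2{2H-1}}\big).
\]
The lower bound holds for every $d\ge1$.
\end{theorem}

In the language of intermediate disorder \cite{AKQ,RSW}, the polynomial scaling of $\beta$ is replaced by a logarithmic one.

\begin{theorem}\label{t:inter}
Assume \eqref{e:H} and $d>4H$, and take $\beta=\beta_N=\hat\beta(\log N)^{1/2-H}$.
\begin{enumerate}
\item[(a)] If $\hat\beta$ is small enough, there are constants $b_N$ with $Z_N/b_N\to1$ in probability. Moreover $\mu_N^{\otimes2}(R_N)$ is tight, and the polymer is diffusive with variance $1/d$.
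\item[(b)] For every $\hat\beta>0$, with probability tending to one, $\mu_N^{\otimes2}(R_N)\ge N^{1-C\hat\beta^{-2/(2H-1)}}$.
\end{enumerate}
\end{theorem}

We outline the proofs. Raise the environment at one site during a time $T$, by the Cameron--Martin shift adapted to a path that stays there. Such a path gains a factor $e^{\beta^2v}$, where $v\asymp TG(T)$. The shift costs only $e^{-\beta^2v/2}$ in probability, and forcing the path to stay costs $e^{-CT}$. If $G(\infty)=\infty$, the net gain is large for large $T$. This is impossible unless the shift also changes the normalization of $\mu_N$, which means that the site already carried some mass. The threshold $\beta^2G(T)\asymp1$ gives $T\asymp\beta^{-2/(2H-1)}$.

In the other direction, the annealed measure is a self-attracting walk. We switch off the attraction along pieces of path that spend too long in a cube, and show that the resulting measure is a renewal process with good Green function bounds. This gives second moment estimates. Under long memory, a stopping argument shows that the discarded paths are negligible up to time $\exp(c\beta^{-2/(2H-1)})$, and Gaussian concentration carries the information from that scale to $N=\infty$.

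We add several remarks.

\smallskip\noindent{\bf(i)} The closest earlier results are due to Berger \cite{Be1,Be2}. He showed that rare favorable stretches destroy or modify the phase transition of the pinning model when correlations are not summable. There the stretches lie on a fixed line and the conclusion concerns the free energy. Here the polymer has to find them in space, and the conclusion concerns the path. A second relative is the theorem of Vargas \cite{Va} on macroscopic atoms for i.i.d.\ disorder without exponential moments. In our model the disorder is Gaussian, and it is the memory that produces heavy-tailed weights.

\smallskip\noindent{\bf(ii)} The expansion of an attractive interaction into overlapping intervals, and the resulting renewal structure, come from the work on the polaron of Mukherjee and Varadhan \cite{MV} and Betz and Polzer \cite{BP}. Proposition \ref{p:kato} is a version of Khas'minskii's lemma for this structure. The convexity argument for the lower tail in Section \ref{s:short} is Talagrand's, and was used for polymers in \cite{CH}.

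\smallskip\noindent{\bf(iii)} Theorem \ref{t:inter}(a) fails for $d<4H$. Indeed, the shift
\[
h(n,x)=N^{-H-d/4}\one_{\{|x|_\infty\le b\sqrt N\}}\sum_{j\le N}\gamma(n-j)
\]
has bounded Cameron--Martin norm, so the law of $\om+h$ is contiguous to that of $\om$. If the polymer is diffusive and $b$ is large, the shift raises $\log Z_N$ by at least $c\beta_NN^{H-d/4}-\log2$ with high probability. So diffusivity and tightness of $\log(Z_N/b_N)$ are incompatible once $\beta_NN^{H-d/4}\to\infty$. The line $d=4H$ therefore keeps a meaning: it separates a polynomial crossover from an exponentially slow one.

\smallskip\noindent{\bf(iv)} We do not identify the constant in Theorem \ref{t:overlap}, nor the order of the overlap for $d\le4H$. We do not treat non-Gaussian disorder or the long-range walks of \cite{RSW}.

\smallskip
Section \ref{s:env} controls the environment along arbitrary paths. Section \ref{s:loc} proves the localization statements. Section \ref{s:ann} analyzes the annealed model, and Section \ref{s:weak} deduces the weak disorder statements and the upper bound on the overlap. The appendix proves a bound on the speed of the polymer.

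\section{On the environment along paths}\label{s:env}

\subsection{Preliminaries on Gaussian concentration}

Let $I$ be a set of $t$ consecutive times. A function $F$ of finitely many coordinates of $\om$ is \emph{$\Lambda$-Lipschitz on $I$} if
\[
|F(\om)-F(\om')|\le\Lambda\sum_{n\in I}\sup_x|\om(n,x)-\om'(n,x)| .
\]
For any sites $x_n$ and any signs, $\sum_{n\in I}\pm\om(n,x_n)$ has variance at most $tG(t)$. Hence, if the coordinates are written as a linear image of a standard Gaussian vector, $F$ becomes a function of that vector with Euclidean Lipschitz constant $\Lambda\sqrt{tG(t)}$. Gaussian concentration \cite{Le} gives
\begin{equation}\label{e:conc}
\E\, e^{u(F-\E F)}\le e^{u^2\Lambda^2tG(t)/2},\qquad u\in\R .
\end{equation}
Consequently any $n$ such functions satisfy
\begin{equation}\label{e:max}
\E\max_{i\le n}F_i\le\max_{i\le n}\E F_i+\Lambda\sqrt{2tG(t)\log n}.
\end{equation}
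By \eqref{e:A} we can fix $\nu\in(0,1)$ with $\sqrt{tG(t)\log(2t)}\le Ct^\nu$ for all $t\ge1$.

Fix $T\in\NN$ and call $(kT,(k+1)T]$ the $k$th \emph{block}. A \emph{coarse path} is a sequence $(z_k)$ in $\ZZ^{d'}$, where $d'\in\{d,2d\}$, with $z_0=0$ and $|z_{k+1}-z_k|_\infty\le T$.

\begin{lemma}\label{l:coarse}
Suppose that for each $k$ and $z$ the function $F_{k,z}$ is $\Lambda$-Lipschitz on block $k$ and $\E F_{k,z}\le b_k$. Then, with the maximum taken over coarse paths,
\[
\E\max\sum_{k<K}F_{k,z_k}\le\sum_{k<K}b_k+C\Lambda KT^\nu .
\]
The same holds, with the same $C$, if $\gamma$ is replaced by a covariance between $0$ and $\gamma$.
\end{lemma}

\begin{proof}
We may assume $\Lambda=1$ and $b_k=0$. Let $e_K$ be the supremum of the left side over all such families, so that $e_1\le0$. For $K\ge2$ put $K_1=\lceil K/2\rceil$ and $K_2=K-K_1$. Given $z_{K_1}$, the maximum over the last $K_2$ blocks is $1$-Lipschitz on $K_2T$ consecutive times, and by stationarity its mean is at most $e_{K_2}$. There are at most $(2KT+1)^{d'}$ values of $z_{K_1}$, so \eqref{e:max} gives
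\[
e_K\le e_{K_1}+e_{K_2}+C(KT)^\nu .
\]
Since $K_1^\nu+K_2^\nu-K^\nu\ge cK^\nu$, induction yields $e_K\le C'T^\nu(K-K^\nu)$.
\end{proof}

Let $w_k>0$ be a function of the walk at times $kT,\dots,(k+1)T$. Let $\bar w_k(z)$ be its mean for the walk started from $z$ at time $kT$. The Markov property gives $E\prod_kw_k/\bar w_k(S_{kT})=1$, and so
\begin{equation}\label{e:prod}
\min\prod_k\bar w_k(z_k)\le E\prod_kw_k\le\max\prod_k\bar w_k(z_k),
\end{equation}
with both extrema over coarse paths. The same holds for a pair of walks.

Write $\psi_N=\E\log Z_N$, with $\psi_0=0$. Let $\cE_T=\max_S\sum_{n\le T}|\om(n,S_n)|$, the maximum being over nearest-neighbor paths from the origin.

\begin{lemma}\label{l:free}
We have $\E\cE_T\le CT$. For $N\ge T$ and $K=\lfloor N/T\rfloor$,
\begin{equation}\label{e:add}
|\psi_N-K\psi_T-\psi_{N-KT}|\le C\beta KT^\nu .
\end{equation}
In particular $f=\lim_N\psi_N/N$ exists and is finite.
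\end{lemma}

\begin{proof}
For the first claim, use Lemma \ref{l:coarse} with blocks of length one and $F_{k,z}=\max_{|e|_1=1}|\om(k+1,z+e)|$. For \eqref{e:add}, let $w_k$ be the Boltzmann weight collected in block $k$ up to time $N$. Apply \eqref{e:prod}, and then Lemma \ref{l:coarse} to $\pm\log\bar w_k(z)$. It follows that the upper and lower limits of $\psi_N/N$ both lie within $C\beta T^{\nu-1}$ of $\psi_T/T$, for every $T$.
\end{proof}

\subsection{The speed of the polymer}

A path that moves at maximal speed cannot be modified so as to wait at a site. The next lemma, proved in Appendix \ref{s:app}, rules out this behavior.

\begin{lemma}\label{l:speed}
For every $\beta>0$ there are $\delta\in(0,1)$, $\eta>0$ and $T_0$ such that
\[
\E\log E\big[e^{\beta\cH_T};\,|S_T|_1>(1-\delta)T\big]\le\psi_T-\eta T,\qquad T\ge T_0 .
\]
For small $\beta$ one can take $\delta=1/2$, with $\eta$ and $T_0$ independent of $\beta$.
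\end{lemma}

Call block $k$ \emph{fast} if $|S_{(k+1)T}-S_{kT}|_1>(1-\delta)T$. Let $\Q$ be the joint law of the environment and a path sampled from $\mu_N$.

\begin{lemma}\label{l:fast}
For $N\ge T\ge T_0$ and $K=\lfloor N/T\rfloor$,
\[
\frac1K\sum_{k<K}\Q(\text{block $k$ is fast})\le C\eta^{-1}(1+\beta)T^{\nu-1}.
\]
\end{lemma}

\begin{proof}
For $k<K$, multiply the Boltzmann weight of block $k$ by $e^{\eta T}$ when the block is fast, and call the result $w_k$. Then $\log\bar w_k(z)$ is $\beta$-Lipschitz on the block. By Lemma \ref{l:speed}, it is at most $\log2$ plus the maximum of two $\beta$-Lipschitz functions with means at most $\psi_T$. By \eqref{e:max}, its mean is at most $\psi_T+C(1+\beta)T^\nu$.

Let $X$ be the number of fast blocks with $k<K$. Jensen's inequality, followed by \eqref{e:prod}, Lemma \ref{l:coarse} and \eqref{e:add}, gives
\[
\eta T\,\E\mu_N(X)\le\E\log E\big[e^{\beta\cH_N+\eta TX}\big]-\psi_N\le C(1+\beta)KT^\nu .\qedhere
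\]
\end{proof}

\section{On localization}\label{s:loc}

In this section $G(\infty)=\infty$, so $\gamma$ is strictly positive.

\subsection{Planting a trap}

Put $\Delta\gamma(\ell)=\gamma(\ell-1)-2\gamma(\ell)+\gamma(\ell+1)\ge0$. Summing by parts twice gives
\begin{equation}\label{e:polya}
\gamma(n)=\sum_{\ell\ge1}\Delta\gamma(\ell)\,(\ell-|n|)_+ ,
\end{equation}
and each term is positive definite. Let $\gamma_r$ be the sum of the terms with $\ell\le r$. It vanishes for $|n|\ge r$. We can write $\om$ as the sum of a field $\om_r$ with time covariance $\gamma_r$ and an independent Gaussian field. For even $r$, convexity gives
\[
0\le\gamma(n)-\gamma_r(n)\le\gamma(0)-\gamma_r(0)=\gamma(r)+r\big(\gamma(r)-\gamma(r+1)\big)\le2\gamma(r/2).
\]

Let $\delta$ and $T_0$ be as in Lemma \ref{l:speed}, and let $T\ge\max(T_0,2/\delta)$. Set $m=\lfloor\delta T/2\rfloor$, and let $r$ be the smallest even integer with $\gamma(r/2)\le\gamma(2m)/4$. Then $\gamma_r\ge\gamma/2$ on $[-2m,2m]$. Define
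\[
\zeta_{k,x}=\sum_{i=1}^m\om_r(kT+2i,x),\qquad v=\operatorname{Var}\zeta_{k,x}.
\]
By monotonicity of $\gamma$,
\begin{equation}\label{e:v}
v\ge\frac m4\sum_{0\le j\le m/2}\gamma(2j)\ge\frac{mG(m)}{16}.
\end{equation}
Let $\cE_{k,x}$ be the analogue of $\cE_T$ for paths in block $k$ that start from $x$. Let $J_k=(kT-r,kT+2m+r)\cap\llb N\rrb$, and define the random set of heavy sites
\[
\cA_k=\Big\{x:\ \mu_N\big(S_n=x\text{ for some }n\in J_k\big)>e^{-\beta^2mG(r)}\Big\}.
\]
These probabilities sum over $x$ to at most $|J_k|$, so
\begin{equation}\label{e:card}
|\cA_k|\le2(m+r)e^{\beta^2mG(r)} .
\end{equation}

\begin{prop}\label{p:plant}
For $(k+1)T\le N$ and $u>0$,
\[
\Q\Big(S_{kT}\notin\cA_k,\ \text{block $k$ is not fast},\ \cE_{k,S_{kT}}+|\zeta_{k,S_{kT}}|\le u\Big)\le2(2d)^Te^{3\beta u-\beta^2v/2}.
\]
\end{prop}

\begin{proof}
We show the dependence of $\mu_N$ on the environment by a superscript. Let
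\[
\cT_x=\{S_{kT}=S_{kT+2}=\dots=S_{kT+2m}=x\}.
\]
These events are disjoint for different $x$.

Fix the path outside the block, with $S_{kT}=x$, $S_{(k+1)T}=y$ and $|y-x|_1\le(1-\delta)T\le T-2m$. Some segment from $x$ to $y$ realizes $\cT_x$, and it has weight at least $(2d)^{-T}e^{-\beta\cE_{k,x}}$. All segments from $x$ to $y$ together have weight at most $e^{\beta\cE_{k,x}}$. Therefore
\begin{equation}\label{e:stick}
\mu_N^\om(S_{kT}=x,\ \text{block $k$ is not fast})\le(2d)^Te^{2\beta\cE_{k,x}}\mu_N^\om(\cT_x).
\end{equation}

Next consider the shift
\[
h_x(n,y)=\E[\om(n,y)\zeta_{k,x}]=\one_{\{y=x\}}\sum_{i=1}^m\gamma_r(n-kT-2i).
\]
The quantity $h_x(S)=\sum_{n\le N}h_x(n,S_n)$ lies in $[0,mG(r)]$. It vanishes unless $S$ visits $x$ during $J_k$, and it is at least $v$ on $\cT_x$. If $x\notin\cA_k(\om)$, then $\mu_N^\om(e^{\beta^2h_x(S)})\le2$, and hence
\begin{equation}\label{e:gain}
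\mu_N^{\om+\beta h_x}(\cT_x)=\frac{\mu_N^\om\big(e^{\beta^2h_x(S)}\one_{\cT_x}\big)}{\mu_N^\om\big(e^{\beta^2h_x(S)}\big)}\ge\frac12e^{\beta^2v}\mu_N^\om(\cT_x).
\end{equation}
Tilting $\PP$ by $e^{\beta\zeta_{k,x}-\beta^2v/2}$ translates $(\om,\zeta_{k,x})$ by $(\beta h_x,\beta v)$. Thus
\begin{align*}
\E\big[\mu_N^{\om+\beta h_x}(\cT_x);\,\zeta_{k,x}\le u\big]
&=\E\big[\mu_N^\om(\cT_x)\,e^{\beta\zeta_{k,x}-\beta^2v/2};\,\zeta_{k,x}\le u+\beta v\big]\\
&\le e^{\beta u+\beta^2v/2}\,\E\mu_N^\om(\cT_x).
\end{align*}
Combine this with \eqref{e:stick} and \eqref{e:gain}, and sum over $x$ using $\sum_x\mu_N^\om(\cT_x)\le1$.
\end{proof}

\subsection{Proofs of the localization statements}

Let $N\ge T$ and $K=\lfloor N/T\rfloor$. The variables $\cE_{k,x}$ and $|\zeta_{k,x}|$ are $1$-Lipschitz on block $k$, as functions of $\om$ and $\om_r$ respectively. Their means are at most $CT$. By Lemma \ref{l:coarse} and Markov's inequality, for every $A>0$,
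\[
\frac1K\sum_{k<K}\Q\big(\cE_{k,S_{kT}}+|\zeta_{k,S_{kT}}|>AT\big)\le\frac CA .
\]
Together with Lemma \ref{l:fast}, Proposition \ref{p:plant} and \eqref{e:v}, this shows that $K^{-1}\sum_{k<K}\Q(S_{kT}\notin\cA_k)$ is at most
\begin{equation}\label{e:err}
\varrho:=\frac CA+\frac{C(1+\beta)}{\eta}T^{\nu-1}+2\exp\Big(T\log(2d)+3\beta AT-\frac{\beta^2mG(m)}{32}\Big).
\end{equation}
If $S_{kT}\in\cA_k$, then the path stays within distance $T$ of $\cA_k$ throughout block $k$. By \eqref{e:card},
\begin{equation}\label{e:mass}
\E\,\mm_N(M)\ge(1-\varrho)\frac{KT}N\qquad\text{for }M\ge M_T:=\Big\lceil2(2T+1)^d(m+r)e^{\beta^2mG(r)}\Big\rceil .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:loc}]
Let $s\in(0,1)$. Since $G(m)\to\infty$ as $T\to\infty$, we can choose first $A$ and then $T$ so that $\varrho\le s$. For $N\ge T/s$ and $M\ge M_T$, \eqref{e:mass} gives $\E\,\mm_N(M)\ge(1-s)^2$. For $N<T/s$ we have $\mm_N(M)=1$ once $M\ge(2T/s+1)^d$. This proves the first claim. The second follows from \eqref{e:CS} and Jensen's inequality.
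\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{t:overlap} and of Theorem \ref{t:inter}(b)]
Let $\beta$ be small, so that $\delta=1/2$. Take
\[
A=1/\beta,\qquad T=\big\lceil C_1\beta^{-2/(2H-1)}\big\rceil .
\]
By \eqref{e:H}, $\beta^2mG(m)\ge cC_1^{2H-1}T$. Fix $C_1$ so large that the exponent in \eqref{e:err} is at most $-T$. Then $\varrho\to0$ as $\beta\to0$. Condition \eqref{e:H} also gives $r\le Cm$, and therefore $\log M_T\le C\beta^{-2/(2H-1)}$.

For small $\beta$ and $N\ge T$, \eqref{e:mass} gives $\E\,\mm_N(M_T)\ge1/4$. For $N<T$ we have $\mm_N(M_T)=1$. By \eqref{e:CS}, $q_N(\beta)\ge1/(16M_T)$ for all $N$.

For $\beta=\beta_N$ we have $T=O(\log N)$, so $\mm_N(M_T)\to1$ in probability. Since $\log M_T\le C\hat\beta^{-2/(2H-1)}\log N$, part (b) follows from \eqref{e:CS}.
\end{proof}

\section{On the annealed model}\label{s:ann}

From now on $\beta\le1$, and we work with a truncation level $L$ in one of two cases:
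\begin{itemize}
\item[(S)] $G(\infty)<\infty$, $d\ge3$ and $L=\infty$;
\item[(L)] \eqref{e:H} holds, $d>4H$ (so $d\ge3$) and $1\le L<\infty$.
\end{itemize}
Constants do not depend on $\beta$ or $L$. In both cases
\begin{equation}\label{e:sum}
\sum_{k\ge1}k^{-d/2}G(k)<\infty\qquad\text{and}\qquad\sum_{k\ge1}k^{-d/2}G(Lk)\le CG(L).
\end{equation}

\subsection{Truncation and renewal structure}

A \emph{potential} is a function $V:\ZZ\times\ZZ^d\to[0,\infty)$. We define
\[
\|V\|=\sum_{k\ge1}\ \sup_{j,y}\sum_xp_k(x-y)V(j,x).
\]
This norm is translation invariant, and the term $k=1$ shows that $\sup V\le2d\|V\|$. We use the standard bound $p_k(x)\le Ck^{-d/2}e^{-c|x|^2/k}$. It shows that the indicator of a cube of side $R$ has norm at most $CR^2$. It also shows that, if each $V(j,\cdot)$ has mass at most $b_k$ on every cube of side $\lfloor\sqrt k\rfloor$, then
\begin{equation}\label{e:norm}
\|V\|\le C\sum_kk^{-d/2}b_k .
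\end{equation}

A finite sequence of sites is \emph{$L$-good}, or simply \emph{good}, if for every $R\in\NN$ each cube of side $R$ contains at most $LR^2$ of its terms. It is \emph{almost good} if it is good after deleting at most one term. Subsequences of good sequences are good, and in case (S) every sequence is good. A sequence $\mathbf x=(x_i)$ indexed by an interval of times generates the potential
\[
V^{\mathbf x}(j,y)=\beta^2\sum_i\gamma(j-i)\one_{\{x_i=y\}} .
\]
If $\mathbf x$ is almost good, monotonicity of $\gamma$ shows that $V^{\mathbf x}(j,\cdot)$ has mass at most $\beta^2G(LR^2)$ on any cube of side $R$. By \eqref{e:norm} and \eqref{e:sum}, there is a constant $C_0$ such that
\begin{equation}\label{e:eps}
\|V^{\mathbf x}\|\le\ep:=C_0\beta^2G(L)\qquad\text{for all almost good }\mathbf x .
\end{equation}
The number $\ep$ is the small parameter of this section.

For $i<j$ define
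\[
U_{ij}=\beta^2\gamma(j-i)\one_{\{S_i=S_j\}}\one_{\{(S_i,\dots,S_{j-1})\text{ is good}\}},\qquad
\Phi_{t,n}=\sum_{t<i<j\le n}U_{ij},\qquad\Phi_n=\Phi_{0,n}.
\]
Put $c_n=E\,e^{\Phi_n}$ and $\hP_n=c_n^{-1}e^{\Phi_n}P$. The truncation has two properties. First,
\begin{equation}\label{e:true}
\E\, e^{\beta\cH_n}=e^{\beta^2n/2+\Phi_n}\qquad\text{whenever }(S_1,\dots,S_{n-1})\text{ is good}.
\end{equation}
Second, let $V_t$ be the potential generated by the longest good terminal segment of $(S_1,\dots,S_t)$. Then $V_t$ is $\cF_t$-measurable, and for every path
\begin{equation}\label{e:past}
\sum_{1\le i\le t}U_{ij}\le V_t(j,S_j)\quad(j>t),\qquad\|V_t\|\le\ep .
\end{equation}
In particular $c_n\le e^{2d\ep n}$. Since $U_{ij}\ge0$, we also have $c_{n+n'}\ge c_nc_{n'}$. Hence $\lambda=\lim c_n^{1/n}$ exists in $[1,\infty)$, and
\[
u_n:=\lambda^{-n}c_n\le1 .
\]
We set $g_n(x)=\lambda^{-n}E[e^{\Phi_n};S_n=x]$.

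Now expand
\[
e^{\Phi_n}=\sum_\Gamma\prod_{(i,j)\in\Gamma}(e^{U_{ij}}-1),
\]
where $\Gamma$ runs over sets of \emph{edges} $(i,j)$ with $1\le i<j\le n$. This extends $\hP_n$ to a law on pairs $(S,\Gamma)$. Given $S$, the edges are present independently, with probabilities $1-e^{-U_{ij}}\le U_{ij}$. An edge $(i,j)$ \emph{covers} $t$ if $i\le t<j$, and $t\in\{0,\dots,n\}$ is a \emph{cut} if no edge covers it.

The cuts split $(S,\Gamma)$ into \emph{pieces}, and the weight factorizes over the pieces. The weight of a piece does not depend on its first step. Let $b_\ell(x)$ be $\lambda^{-\ell}$ times the total weight of the pieces of length $\ell$ with $S_\ell-S_1=x$. Then
\begin{equation}\label{e:ren}
g_n=\sum_{k\ge1}p_k*\rho_{n,k},\qquad\rho_{n,k}=\sum_{\ell_1+\dots+\ell_k=n}b_{\ell_1}*\dots*b_{\ell_k}.
\end{equation}
Let $\pi_\ell$ and $\bar\rho_{n,k}$ be the total masses of $b_\ell$ and $\rho_{n,k}$. Then $(u_n)$ is the renewal sequence of $(\pi_\ell)$. As $(u_n)$ is bounded, $\sum_\ell\pi_\ell\le1$. We obtain
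\begin{equation}\label{e:doubly}
\sum_n\bar\rho_{n,k}\le1,\qquad\sum_k\bar\rho_{n,k}=u_n\le1 .
\end{equation}
The first inequality and \eqref{e:ren} give the Green function bound
\begin{equation}\label{e:green}
\sum_{n\ge1}\sum_xg_n(x)V(n,x)\le\|V\| .
\end{equation}

\subsection{Exponential moments}

Set $a_0=1/(8d)$ and assume $\ep\le a_0$.

\begin{prop}\label{p:kato}
Let $0\le t\le N$.
\begin{enumerate}
\item[(a)] $u_N\ge1-4\ep\ge1/2$.
\item[(b)] If $V$ is an $\cF_t$-measurable potential with $\|V\|\le a_0$, then
\[
\hE_N\Big[\exp\sum_{j=t+1}^NV(j,S_j)\,\Big|\,\cF_t\Big]\le1+C(\ep+\|V\|).
\]
\item[(c)] $\hP_N\le2\hP_t$ on $\cF_t$, and $\hP_N(S_t=x)\le2g_t(x)$.
\end{enumerate}
\end{prop}

\begin{proof}
For $a\in[0,a_0]$ define
\[
\Theta_n(a)=\sup\ \lambda^{-n}E\Big[\exp\Big(\Phi_{t+n}-\Phi_t+\sum_{j=t+1}^{t+n}V(j,S_j)\Big)\,\Big|\,\cF_t\Big].
\]
The supremum is over all $t\ge0$, all paths up to time $t$, and all $V$ with $\|V\|\le a$. Note that $\Theta_0(a)=1$.

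Fix one such choice and put $\xi_j=V(j,S_j)+\sum_{1\le i\le t}U_{ij}$. By \eqref{e:past}, $\xi_j\le\tilde V(j,S_j)$, where $\tilde V=V+V_t$ satisfies $\|\tilde V\|\le a+\ep$ and $\sup\tilde V\le1$. The exponent above equals $\Phi_{t,t+n}+\sum_j\xi_j$. We use the two identities
\begin{gather*}
e^{\sum_j\xi_j}=1+\sum_j(e^{\xi_j}-1)e^{\sum_{l>j}\xi_l},\\
\Phi_{t,t+n}+\sum_{l>j}\xi_l=\Phi_{t,j}+(\Phi_{t+n}-\Phi_j)+\sum_{l>j}V(l,S_l).
\end{gather*}
In the $j$th term, condition on $\cF_j$ and use $e^{\xi_j}-1\le2\tilde V(j,S_j)$. That term contributes at most
\[
2\sum_xg_{j-t}(x)\,\tilde V(j,S_t+x)\,\Theta_{t+n-j}(a).
\]
By \eqref{e:green},
\begin{equation}\label{e:rec}
\Theta_n(a)\le u_n+2(a+\ep)\max_{n'<n}\Theta_{n'}(a).
\end{equation}
By induction, $\Theta_n(a)\le(1-2(a+\ep))^{-1}$ for all $n$.

Successive conditioning gives $c_{nk}\le(\lambda^n\Theta_n(0))^k$. Letting $k\to\infty$ we get $\Theta_n(0)\ge1$. Then \eqref{e:rec} with $a=0$ gives (a).

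Since $\Phi_N-\Phi_t\ge\Phi_{t,N}$, the left side of (b) is at most $\Theta_{N-t}(\|V\|)/u_{N-t}$. This proves (b). Finally, the density of $\hP_N$ with respect to $P$ on $\cF_t$ is at most $\lambda^{-t}e^{\Phi_t}\Theta_{N-t}(0)/u_N\le2\lambda^{-t}e^{\Phi_t}$. This proves (c).
\end{proof}

We record three consequences. Applying (b) to $a_0V/\|V\|$ shows that every $\cF_t$-measurable potential satisfies
\begin{equation}\label{e:first}
\hE_N\Big[\sum_{j=t+1}^NV(j,S_j)\,\Big|\,\cF_t\Big]\le C\|V\| .
\end{equation}
Next, apply (b) to $cR^{-2}$ times the indicator of a cube of side $R$. Take a union bound over $R\le n$ and over the cubes within distance $n$ of $S_t$. For every $L'\ge1$ and $t+n\le N$ this gives
\begin{equation}\label{e:bad}
\hP_N\big((S_{t+1},\dots,S_{t+n})\text{ is not $L'$-good}\big)\le Cn^{d+1}e^{-cL'} .
\end{equation}
Finally, Jensen's inequality gives $\log c_N\le\hE_N\Phi_N$. By \eqref{e:first}, applied to the indicator of the site $S_i$ for each $i$, the latter is at most $C\beta^2N$. Hence
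\begin{equation}\label{e:lambda}
1\le\lambda\le e^{C\beta^2}.
\end{equation}

\begin{lemma}\label{l:mutual}
We have $\sum_{i,j\ge1}\gamma(i-j)\sum_xg_i(x)g_j(x)\le C$.
\end{lemma}

\begin{proof}
Put $\theta_i^K=\sum_{k\le K}\bar\rho_{i,k}$. By \eqref{e:ren},
\[
\sum_xg_i(x)g_j(x)\le C\sum_{k,k'}(k+k')^{-d/2}\bar\rho_{i,k}\bar\rho_{j,k'}\le C\sum_{K\in\{1,2,4,\dots\}}K^{-d/2}\theta_i^K\theta_j^K .
\]
By \eqref{e:doubly}, $0\le\theta_j^K\le1$ and $\sum_j\theta_j^K\le K$. Monotonicity of $\gamma$ then gives $\sum_j\gamma(i-j)\theta_j^K\le G(K)$. The total is at most $C\sum_KK^{1-d/2}G(K)$, summed over dyadic $K$, which is finite by \eqref{e:sum}.
\end{proof}

\subsection{Invariance principle}

Since $u_n\ge1/2$, we must have $\sum_\ell\pi_\ell=1$. Also $\pi_1=1/\lambda>0$. The weights of the pieces, multiplied by $\lambda^{-\ell}$, therefore form a probability law. Let $\mathbf P$ be the law of the path obtained by concatenating i.i.d.\ pieces. Then $\hP_N$ is $\mathbf P$ conditioned on $N$ being a renewal time, an event of probability $u_N$. For a single piece, let $\ell$ be its length and $D=\max_{j\le\ell}|S_j|_\infty$.

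\begin{lemma}\label{l:mom}
There are $\chi>0$ and $\ep_0\in(0,a_0/4]$ such that $\mathbf E[\ell^{1+\chi}+D^{2+\chi}]\le C$ whenever $\ep\le\ep_0$.
\end{lemma}

\begin{proof}
\emph{Step 1: long edges.} Fix $t$ and $m\ge1$. Given $S$, the probability that an edge with length in $(m,2m]$ covers $t$ is at most $\sum_{j>t}V(j,S_j)$, where
\[
V(j,y)=\gamma(m)\,\#\{i\in(t-2m,t]:\ i\ge1,\ S_i=y\}.
\]
Take $L'=C\log(2m)$ with $C$ large. By \eqref{e:bad}, the segment that defines $V$ is $L'$-good except with probability $C/m$. When it is $L'$-good, \eqref{e:norm} gives
\[
\|V\|\le CL'\gamma(m)\sum_kk^{-d/2}\min(k,2m)\le CL'\gamma(m)\times
\begin{cases}\sqrt m,&d=3,\\ \log(2m),&d\ge4.\end{cases}
\]
This is at most $Cm^{-\chi_1}$ for some $\chi_1\in(0,1)$. For $d\ge4$ this follows from \eqref{e:A}. For $d=3$, we have $\gamma(m)\le C/m$ in case (S) and $H<3/4$ in case (L). Now use \eqref{e:first} and sum over $m,2m,4m,\dots$ to obtain
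\[
\hP_N(\text{an edge longer than $m$ covers }t)\le Cm^{-\chi_1}.
\]

\emph{Step 2: the length of a piece.} Let $n$ be large and $t_0+n<N$. Put $r=\lceil\log n\rceil$, $m=\lfloor n/r\rfloor$ and $t_s=t_0+sm$ for $1\le s\le r$. Let $I_s$ be the sum of $U_{ij}$ over the pairs of length at most $m$ that cover $t_s$. These sets of pairs are disjoint, and $I_s$ is $\cF_{t_s+m}$-measurable. By \eqref{e:past} and \eqref{e:first}, $\hE_N[I_s\mid\cF_{t_s}]\le C\ep$. Hence the probability that every $t_s$ is covered by an edge of length at most $m$ is at most
\[
\hE_N\prod_sI_s\le(C\ep)^r\le1/n
\]
for small $\ep$. With Step 1 we get
\[
\hP_N\big(\text{no cut in }(t_0,t_0+n]\big)\le Crm^{-\chi_1}+1/n\le Cn^{-\chi_1/2}.
\]
On the other hand, a piece of length $l>n$ has $l-n$ positions in which it leaves no cut in this window. Each position inside $[0,N]$ has probability at least $\pi_l/4$, by Proposition \ref{p:kato}(a). Letting $t_0$ and $N-t_0$ tend to infinity gives $\mathbf E(\ell-n)_+\le Cn^{-\chi_1/2}$. Therefore $\mathbf E\ell^{1+\chi_1/4}\le C$.

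\emph{Step 3: the displacement of a piece.} Let $X_j$ be a coordinate of $S_j$, and let $K$ be a large integer. Call $(n,\theta)$ \emph{admissible} if $\hE_je^{\theta X_j}\le e$ for all $j\le n$. The pair $(1,1)$ is admissible. If $(n,\theta)$ is admissible, the symmetry of $X_j$ gives
\[
\hE_je^{s\theta X_j}\le1+s^2(e-1)\le e^{2s^2}\qquad(j\le n,\ 0\le s\le1).
\]
For $j\le Kn$, split $\llb j\rrb$ into at most $K$ intervals of length at most $n$. Let $\tilde P$ be the law of the concatenation of independent annealed paths on these intervals. Supermultiplicativity gives $\hP_j\le e^I\tilde P$, where $I$ is the sum of the terms $U$ that join different intervals. Apply \eqref{e:past} and Proposition \ref{p:kato}(b) to one interval at a time, starting from the last. This gives $\tilde Ee^{2I}\le(1+C\ep)^K$. By the Cauchy--Schwarz inequality, with $s=1/(3\sqrt K)$,
\[
\hE_je^{s\theta X_j}\le(1+C\ep)^{K/2}e^{4Ks^2}\le e ,
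\]
provided $\ep$ is small in terms of $K$. So $(Kn,\theta/(3\sqrt K))$ is admissible.

It follows that $(n,c_Kn^{-1/2-\chi_2})$ is admissible for all $n$, where $\chi_2=\log3/\log K$. By Proposition \ref{p:kato}(c) and a union bound,
\[
\mathbf P\big(\ell=n,\ D>n^{1/2+2\chi_2}\big)\le\hP_n\Big(\max_{j\le n}|S_j|_\infty>n^{1/2+2\chi_2}\Big)\le Cn\exp(-c_Kn^{\chi_2}).
\]
Since $D\le\ell$, we get $\mathbf ED^{2+\chi}\le\mathbf E\ell^{(2+\chi)(1/2+2\chi_2)}+C_K$. Take $\chi=\chi_1/4$, and fix $K$ so large that the exponent of $\ell$ is at most $1+\chi$.
\end{proof}

\begin{prop}\label{p:ip}
Assume $\ep\le\ep_0$, and let $F$ be bounded and Lipschitz.
\begin{enumerate}
\item[(a)] In case (S), with $\beta$ fixed, there is $\sigma>0$ such that for every $m$ and every $\cF_m$-measurable $\phi$,
\[
\hE_N\big[\phi\cdot\big(F(S^{(N)})-\mathcal W_\sigma(F)\big)\big]\to0 .
\]
\item[(b)] In case (L), if $\beta$ and $L$ depend on $N$ and $\beta\to0$, then $\hE_NF(S^{(N)})\to\mathcal W_{1/\sqrt d}(F)$.
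\end{enumerate}
\end{prop}

\begin{proof}
Under $\mathbf P$ the displacements of the pieces are i.i.d.\ and invariant under the symmetries of the lattice. By Lemma \ref{l:mom}, they satisfy Lyapunov's condition, their lengths obey the law of large numbers, and the largest value of $D$ among the first $N$ pieces is $o(\sqrt N)$ in probability. All of this is uniform in $\beta$ and $L$. Donsker's theorem therefore applies to $S^{(N)}$ under $\mathbf P$, with
\[
\sigma^2=\frac{\mathbf E|S_\ell|^2}{d\,\mathbf E\ell}>0,
\]
where $|\cdot|$ is the Euclidean norm.

In (b), \eqref{e:lambda} gives $\pi_1\to1$. By Lemma \ref{l:mom}, $\mathbf E\ell\to1$ and $\sigma^2\to1/d$. The conditioning is negligible because
\[
1-u_N=\sum_{s<N}u_s\mathbf P(\ell>N-s)\le\mathbf E\ell-1 .
\]

In (a), stopping the path at time $N'=N-\lceil N^{1/4}\rceil$ changes $F(S^{(N)})$ by $O(N^{-1/4})$. Let $\tau$ be the first renewal time after $N'$. Given the pieces up to $\tau$, the probability that $N$ is a renewal time is $u_{N-\tau}\one_{\{\tau\le N\}}$. The overshoot $\tau-N'$ is tight. So by the renewal theorem this conditional probability tends in probability to $1/\mathbf E\ell=\lim u_N$, and we may replace $\hE_N$ by $\mathbf E$. Under $\mathbf P$, the variable $\phi$ depends only on the first $m$ pieces. Deleting these pieces changes $F(S^{(N)})$ by $o(1)$ in probability and leaves a path independent of $\phi$.
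\end{proof}

\section{On weak disorder}\label{s:weak}

We assume $\ep\le\ep_0$ throughout. Define
\[
W_N=\frac{Z_N}{e^{\beta^2N/2}c_N},\qquad Q_N=\sum_{i,j\le N}\gamma(i-j)\one_{\{S_i=S_j'\}}\ge R_N ,
\]
and let $\cG$ be the event that $(S_1,\dots,S_N)$ is good. By \eqref{e:true}, for functions $\phi$ of one path and $\Psi$ of two paths,
\begin{equation}\label{e:moments}
\begin{aligned}
\E\big[W_N\mu_N(\phi\one_\cG)\big]&=\hE_N[\phi;\cG],\\
\E\big[W_N^2\mu_N^{\otimes2}(\Psi\one_{\cG\times\cG})\big]&=\hE_N^{\otimes2}\big[\Psi e^{\beta^2Q_N};\cG\times\cG\big].
\end{aligned}
\end{equation}
Given $S$, the term $\beta^2Q_N$ is the sum along $S'$ of the potential generated by $S$. Likewise $R_N$ is the sum along $S'$ of the potential $\one_{\{y=S_j\}}$, which has norm at most $C$. By \eqref{e:eps} and Proposition \ref{p:kato}(b), there is $\kappa=\kappa(d)>0$ such that
\begin{equation}\label{e:two}
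\hE_N^{\otimes2}\big[e^{3\beta^2Q_N+\kappa R_N}\,\big|\,S\big]\le C\qquad\text{whenever $(S_1,\dots,S_N)$ is almost good.}
\end{equation}
This holds for arbitrary starting points of the two walks. For walks started at the origin, Proposition \ref{p:kato}(c) gives, for $0\le m\le N$,
\begin{equation}\label{e:tail}
\hE_N^{\otimes2}[Q_N-Q_m]\le4\sum_{\max(i,j)>m}\gamma(i-j)\sum_xg_i(x)g_j(x).
\end{equation}
By Lemma \ref{l:mutual}, the right side is the tail of a series whose sum is at most $C$.

\subsection{Summable correlations}\label{s:short}

\begin{proof}[Proof of Theorem \ref{t:weak}]
We are in case (S), with $\beta$ so small that $\ep\le\ep_0$. Every path is good and $W_N=Z_N/\E Z_N$. In this proof constants may depend on $\beta$. By \eqref{e:moments} and \eqref{e:two},
\begin{equation}\label{e:L2}
\E\big[W_N^2\,\mu_N^{\otimes2}(1+Q_N^2)\big]\le C .
\end{equation}
By the Paley--Zygmund and Markov inequalities, for $C_1$ large the event
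\[
\Omega_N=\{W_N\ge1/2,\ \mu_N^{\otimes2}(Q_N)\le C_1\}
\]
has probability at least $c$.

Write the relevant coordinates of $\om$ as a linear image of a standard Gaussian vector $\xi$. Then $\log W_N$ is a convex function of $\xi$, and its gradient has squared norm $\beta^2\mu_N^{\otimes2}(Q_N)$. Hence
\[
\log W_N(\xi)\ge-\log2-\beta\sqrt{C_1}\operatorname{dist}(\xi,\Omega_N).
\]
Gaussian concentration for the distance to $\Omega_N$ gives $\PP(\log W_N\le-t)\le Ce^{-ct^2}$. In particular $\E W_N^{-2}\le C$. By \eqref{e:L2} and the Cauchy--Schwarz inequality,
\[
\E\mu_N^{\otimes2}(R_N)\le\big(\E W_N^{-2}\big)^{1/2}\Big(\E\big[W_N^2\mu_N^{\otimes2}(Q_N^2)\big]\Big)^{1/2}\le C .
\]

It remains to prove diffusivity. Put $\bar F(S)=F(S^{(N)})-\mathcal W_\sigma(F)$. By \eqref{e:moments},
\[
\E\big[(W_N\mu_N(\bar F))^2\big]=\hE_N^{\otimes2}\big[\bar F(S)\bar F(S')e^{\beta^2Q_N}\big].
\]
By \eqref{e:two} and \eqref{e:tail}, replacing $Q_N$ by $Q_m$ causes an error that tends to zero as $m\to\infty$, uniformly in $N$. For fixed $m$, the factor $e^{\beta^2Q_m}$ is a finite sum of products $\phi(S)\phi'(S')$ of $\cF_m$-measurable functions. The resulting expectation tends to zero by Proposition \ref{p:ip}(a). Since $1/W_N$ is tight, $\mu_N(\bar F)\to0$ in probability.
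\end{proof}

\subsection{Removing the truncation}

We now work in case (L). The paths outside $\cG$ dominate $\E Z_N$, so they cannot be removed by a direct first moment bound. We stop them when they first fail to be good. It is convenient to treat two replicas together, with a reward for their overlap.

Put $\bar\lambda=e^{\beta^2/2}\lambda$ and
\[
X_{t,t'}=\bar\lambda^{-2(t'-t)}\exp\sum_{n=t+1}^{t'}\Big(\beta\om(n,S_n)+\beta\om(n,S_n')+\kappa\one_{\{S_n=S_n'\}}\Big).
\]
Let $E_{t,z}$ refer to two independent walks located at $z\in\ZZ^{2d}$ at time $t$. Let $\tau_t$ be the first $n>t$ at which one of $(S_i)_{t<i\le n}$ and $(S_i')_{t<i\le n}$ is not good. For $0\le t\le N$ set
\[
Y_t^N(z)=E_{t,z}X_{t,N},\qquad\tilde Y_t^N(z)=E_{t,z}[X_{t,N};\tau_t>N].
\]

\begin{lemma}\label{l:remove}
There is $C_2$ such that, if $N\ge2$ and $L\ge C_2\log N$, then $\hP_N(\cG^c)\le C/N$ and, for every $z$,
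\[
\E\tilde Y_0^N(z)\le C,\qquad\PP\big(Y_0^N(z)-\tilde Y_0^N(z)>1/N\big)\le C/N .
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{e:bad}. By \eqref{e:true}, \eqref{e:two} and $u_n\le1$, we have $\E\tilde Y_t^N(z')\le C$ for all $t$ and $z'$.

Put $B_t(z')=E_{t,z'}[X_{t,\tau_t};\tau_t\le N]$. On the event $\{\tau_t=t+n\}$, both segments are good up to time $t+n-1$. So \eqref{e:true} applies to both, and both are almost good. One of them is not good. Condition on that one and integrate the other by \eqref{e:two}. With \eqref{e:bad}, this gives
\[
\E B_t(z')\le C\sum_{n\le N}\hP_n\big((S_1,\dots,S_n)\text{ is not good}\big)\le CN^{d+2}e^{-cL}.
\]

Let $\mathcal D$ be the set of pairs $(t,z')$ with $t\le N$ that can be reached from $(0,z)$. It has at most $CN^{2d+1}$ elements. Choose $C_2$ so that $e^{cL}\ge N^{5d+8}$. By Markov's inequality and a union bound, with probability at least $1-C/N$,
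\[
\max_{\mathcal D}\tilde Y^N\le N^{2d+2}\qquad\text{and}\qquad\max_{\mathcal D}B\le N^{-2d-4}.
\]
For each fixed environment, the strong Markov property at $\tau_t$ gives
\[
Y_t^N(z')\le\tilde Y_t^N(z')+B_t(z')\max_{\mathcal D}Y^N,\qquad(t,z')\in\mathcal D .
\]
On the event above, taking the maximum shows that $\max_{\mathcal D}Y^N\le2N^{2d+2}$. Then $Y_0^N(z)-\tilde Y_0^N(z)\le2N^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:inter}(a)]
Take $L=C_2\log N$. Then $\ep\le C\hat\beta^2$, which is at most $\ep_0$ for small $\hat\beta$. For $|\phi|\le1$, possibly depending on $N$, \eqref{e:moments} gives
\[
\operatorname{Var}\big(W_N\mu_N(\phi\one_\cG)\big)\le\hE_N^{\otimes2}\big[e^{\beta_N^2Q_N}-1;\cG\times\cG\big].
\]
The right side tends to zero. Indeed, $\beta_N^2Q_N\to0$ in probability by \eqref{e:tail} with $m=0$, and \eqref{e:two} gives uniform integrability. Since $\hP_N(\cG)\to1$, we obtain
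\[
W_N\mu_N(\phi\one_\cG)-\hE_N\phi\to0\quad\text{in probability}.
\]
By Lemma \ref{l:remove} and $u_N\ge1/2$,
\[
W_N^2\big(1-\mu_N(\cG)^2\big)\le4\big(Y_0^N(0)-\tilde Y_0^N(0)\big)\to0\quad\text{in probability}.
\]
Taking $\phi=1$ shows that $W_N\to1$ and $\mu_N(\cG)\to1$. Taking $\phi$ to be a multiple of $F(S^{(N)})$ and using Proposition \ref{p:ip}(b) proves diffusivity. Finally, $\kappa W_N^2\mu_N^{\otimes2}(R_N)\le4Y_0^N(0)$, and the right side is tight by Lemma \ref{l:remove}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{t:overlap}]
Take $L=c_3\beta^{-2/(2H-1)}$, with $c_3$ so small that $\ep\le\ep_0$. Put $T=\lfloor e^{L/C_2}\rfloor$, which is large when $\beta$ is small.

By Lemma \ref{l:remove}, for each $z$ we have $Y_0^T(z)\le C$ with probability at least $1/2$. The function $\log Y_0^T(z)$ is $2\beta$-Lipschitz on $\llb T\rrb$, so \eqref{e:conc} gives
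\begin{equation}\label{e:up}
\sup_z\E\log Y_0^T(z)\le CT^\nu .
\end{equation}
By \eqref{e:moments} and \eqref{e:two}, the variable $W_T\mu_T(\cG)$ has mean at least $1/2$ and a bounded second moment. So $Z_T\ge\bar\lambda^T/8$ with probability at least $c$, and \eqref{e:conc} gives
\begin{equation}\label{e:low}
\psi_T\ge T\log\bar\lambda-CT^\nu .
\end{equation}

Now let $N\to\infty$ with $T$ fixed, and put $K=\lfloor N/T\rfloor$. Jensen's inequality gives
\[
\kappa Nq_N(\beta)\le\E\log E^{\otimes2}\big[e^{\beta\cH_N(S)+\beta\cH_N(S')+\kappa R_N}\big]-2\psi_N .
\]
By \eqref{e:prod} for two walks, Lemma \ref{l:coarse} and \eqref{e:up}, the first term is at most $K(2T\log\bar\lambda+CT^\nu)+O(1)$. The term $O(1)$ comes from the incomplete last block and does not depend on $N$. By \eqref{e:add} and \eqref{e:low}, $\psi_N\ge K(T\log\bar\lambda-CT^\nu)$, because $\psi_{N-KT}\ge0$ by Jensen's inequality. Therefore
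\[
\limsup_{N\to\infty}q_N(\beta)\le CT^{\nu-1}\le\exp\big(-c\beta^{-2/(2H-1)}\big)
\]
for small $\beta$.
\end{proof}

\appendix
\section{Proof of the speed bound}\label{s:app}

We prove Lemma \ref{l:speed}. Hoeffding's inequality gives $P(|S_T|_1>T/2)\le2^de^{-T/8}$. For $\delta=1/2$ the left side in the lemma is therefore at most $d\log2-T/8+\beta\E\cE_T$. Since $\E\cE_T\le CT$ and $\psi_T\ge0$, this settles the case of small $\beta$.

Now let $\beta$ be arbitrary. Call a path \emph{directed} if all its steps lie in $\{e_1,\dots,e_d\}$. The \emph{level} of a site is the sum of its coordinates. For i.i.d.\ standard Gaussian variables $\xi(y)$, $y\in\ZZ^d$, define
\[
Z_n^\to=E\Big[e^{\beta\sum_{j=1}^n\xi(S_j)};\ S\text{ is directed up to time }n\Big].
\]
By independence and Jensen's inequality, $\E\log Z_n^\to$ is superadditive and at most $\beta^2n/2$. Hence $f_0=\lim n^{-1}\E\log Z_n^\to$ is finite, and $\E\log Z_n^\to\le nf_0$.

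\smallskip
\emph{Step 1: $f>f_0$.} Fix $A\subset\llb n\rrb$ with $|A|=k$. In a directed path $(x_0,\dots,x_n)$, insert the detour $x_j\to x_{j-1}\to x_j$ after each $j\in A$. The new path has $n+2k$ steps, and it determines both $A$ and the directed path. Let $Z^A$ be the contribution to $Z_{n+2k}$ of the paths obtained from $A$.

The set $\mathcal I_j$ of positive times that the new path spends at level $j$ depends only on $A$. Its energy is therefore $\sum_{j=0}^n\xi'(x_j)$, where $\xi'(y)=\sum_{t\in\mathcal I_j}\om(t,y)$ for $y$ of level $j$. These variables are independent, centered and Gaussian. For $j\ge1$ their variance is at least one, because $\gamma\ge0$. Jensen's inequality gives
\[
\E\log Z^A\ge\E\log Z_n^\to-2k\log(2d).
\]
Summing over $A$ and using concavity of the logarithm,
\[
\psi_{n+2k}\ge\log\binom nk+\E\log Z_n^\to-2k\log(2d).
\]
Take $k=\lfloor sn\rfloor$ and let $n\to\infty$. Then
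\[
f-f_0\ge s\big(\log(1/s)-2\log(2d)-2f\big),
\]
which is positive for small $s$.

\smallskip
\emph{Step 2: fast paths gain little over directed ones.} Suppose $|S_T|_1>(1-\delta)T$, and choose $\sigma\in\{-1,1\}^d$ with $\sigma\cdot S_T=|S_T|_1$. Call $n$ a \emph{record} if $\sigma\cdot S_n>\max_{j<n}\sigma\cdot S_j$. At most $\delta T$ times in $\llb T\rrb$ are not records. The \emph{pattern} of the path consists of $\sigma$, the set of non-record times, and the steps taken at those times. For large $T$ there are at most $e^{\delta'T}$ patterns, where $\delta'\to0$ as $\delta\to0$.

Fix a pattern with $k$ non-record times. By symmetry assume $\sigma=(1,\dots,1)$. The paths with this pattern are obtained by choosing arbitrary directed steps at the record times $n_1<n_2<\cdots$. At time $n_j$ the path is at $x_j+v_j$, where $(x_j)$ is a directed path and $v_j$ is a vector of level zero determined by the pattern. The variables $\om(n_j,y+v_j)$, for $y$ of level $j$, belong to distinct sites and are thus i.i.d.

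If we count the energy only at record times, the contribution of the pattern therefore has the law of $(2d)^{-k}Z^\to_{T-k}$. Its logarithm has mean at most $f_0T+|f_0|\delta T$, and it is a $\beta\sqrt T$-Lipschitz function of i.i.d.\ standard Gaussian variables. For any $b>0$, the energy at the remaining times is at most $b\delta T+\cE_T^b$, where
\[
\cE_T^b=\max_S\sum_{n\le T}\big(|\om(n,S_n)|-b\big)_+ .
\]
Bounding the expected maximum over patterns as in \eqref{e:max}, we get
\[
\frac1T\E\log E\big[e^{\beta\cH_T};|S_T|_1>(1-\delta)T\big]\le f_0+|f_0|\delta+\delta'+\beta\sqrt{2\delta'}+\beta b\delta+\frac\beta T\E\cE_T^b .
\]
Lemma \ref{l:coarse} with blocks of length $m$ gives
\[
\limsup_{T\to\infty}\frac1T\E\cE_T^b\le\frac1m\E\cE_m^b+Cm^{\nu-1},
\]
and $\E\cE_m^b\to0$ as $b\to\infty$ for fixed $m$. Choose $m$ large, then $b$ large, then $\delta$ small. The upper limit of the left side in the previous display is then below $(f+f_0)/2$. Since $\psi_T/T\to f$, the lemma holds with $\eta=(f-f_0)/4$. \qed

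\end{document}
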